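# The cork theorem by one commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the decomposition theorem of Curtis–Freedman–Hsiang–Stong and Matveyev, including Matveyev's refinement that the two contractible pieces can be taken diffeomorphic. The proof uses no finger moves, Whitney discs, immersed surfaces or Kirby diagrams. Their work is done by the inclusion $[A_1,A_2]\subset A_1\cap A_2$ for normal subgroups, together with handle cancellation.

## 1. Introduction

All manifolds are smooth, compact and oriented. Corners are smoothed without comment.

**Theorem** ([Mat]; see also [CFHS]). *Let $U$ be a simply connected h-cobordism between closed 4-manifolds $M_1$ and $M_2$, and let $f\colon M_1\to M_2$ be the induced homotopy equivalence.*

1. *There are decompositions*
$$M_1=M\cup_\Sigma W_1,\qquad M_2=M\cup_\Sigma W_2,$$
*where $W_1,W_2$ are contractible and $\Sigma=\partial M=\partial W_1=\partial W_2$. The inclusions $\iota_i\colon M\to M_i$ induce isomorphisms on $H_2$, and $\iota_{2*}\iota_{1*}^{-1}=f_*$.*
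2. *These decompositions can be chosen so that $W_1$ is diffeomorphic to $W_2$.*

### Earlier proofs

The middle level of $U$ contains two families of 2-spheres. Surgery on one family gives $M_1$, and surgery on the other gives $M_2$. The known proofs enlarge a neighbourhood of the spheres by 1- and 2-handles, and obtain $W_1$ and $W_2$ by the two surgeries. The difficulty is that the *same* 2-handles must kill the fundamental group after *either* surgery, without creating homology.

* Matveyev [Mat] builds dual spheres for both families. He uses two systems of immersed Whitney discs, a normal form for a homotopy between them, and a second layer of Whitney discs. Part 2 then requires a long Kirby calculus argument.
* The shortest complete route I know is that of Curtis, Freedman, Hsiang and Stong [CFHS] and Kirby [K], in the form given by Melvin and Schwartz [MS, §1]. Casson's finger moves [C] first make the complement of all the spheres simply connected. Stong's handle techniques [S] then rearrange a handle decomposition of the middle level, and 5-dimensional handle cancellation replaces the Kirby calculus.
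* Quinn [Q] treats arbitrary fundamental groups, using immersed Whitney and accessory discs and his dual decomposition theorem.

Kirby's own account [K, §§3–4] does not mention finger moves, but it passes over the difficulty above. It controls the new 2-handles only in the middle level. Section 5 shows that this does not suffice.

### What is new

The theorem is not new. The contribution is a simpler proof.

**The geometric preparation of the spheres is eliminated.** We never move the spheres or construct duals for them, and we do not make their complement simply connected. Lemma 2 shows, by one commutator, that the 2-handles can nevertheless be prescribed at both ends at once.

**One cancellation lemma then does the rest.** Lemma 3 identifies three 5-manifolds with $B^5$. This gives the contractibility in part 1 and the two standard 4-spheres needed in part 2.

The remaining ideas are known, and I prove them in the form needed. The ordering of arcs in Lemma 1 is Kirby's [K]. Lemma 3 is the argument of Mazur [Maz] and Andrews–Curtis [AC], whose use to identify the sub-cobordism with $B^5$ is due to Bižaca and Kirby [K]. The final exchange of summands is Matveyev's. Lemma 2 was suggested by Casson's observation that finger moves kill commutators of meridians, and by Stong's lemma on prescribing a loop in two quotient groups (see [K, §7]).

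The further result of [CFHS] that $M$ can be taken simply connected is not part of Matveyev's theorem and is not treated here.

### Tools

Besides elementary algebraic topology and the existence of handle decompositions, we use four textbook facts [Mi, GS].

**(a) Normal form** [Mi, Theorems 8.1 and 7.6]. The cobordism $U$ is built from $M_1\times I$ with $n$ 2-handles and $n$ 3-handles. In the middle level $N$, the belt spheres $S_1,\dots,S_n$ of the 2-handles meet the attaching spheres $P_1,\dots,P_n$ of the 3-handles transversally, with algebraic intersection numbers $S_j\cdot P_k=\delta_{jk}$. We may take $n\ge1$.

**(b) Cancellation.** A $(k+1)$-handle cancels a $k$-handle if its attaching sphere meets the belt sphere of the latter transversally in one point.

**(c) General position.** Homotopic links of circles in a 4-manifold are ambient isotopic.

**(d) Disc theorem.** There is a diffeomorphism $X\# S^4\cong X$ that is the identity outside a small ball containing the site of the sum.

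## 2. Set-up

By (a), $U$ is $N\times[1,2]$ with 3-handles attached along the spheres $S_j\times\{1\}$ and $P_k\times\{2\}$.

Choose tubular neighbourhoods $S_j\times D^2$ and $P_k\times D^2$ in $N$ that are plumbed at the intersection points, and let $Y_0$ be their union. Since $N$ is connected, it is obtained from $Y_0$ by attaching handles of index at least 1, in order of index. Put
$$Y=Y_0\cup(\text{all the 1-handles}),\qquad F=\partial Y,\qquad E=N\setminus\operatorname{int}Y .$$
Then $Y$ is connected, and $E$ is built from a collar of $F$ by handles of index at least 2.

Let $Z\subset U$ be the union of $Y\times[1,2]$ with the $2n$ 3-handles above. Its ends $Y_1$ and $Y_2$ are obtained from $Y$ by surgery on the $S_j$ and on the $P_k$, respectively. Both have boundary $F$, and
$$M_i=E\cup_F Y_i,\qquad U=(E\times[1,2])\cup Z .$$

Call a handle decomposition **admissible** if it consists of

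* one 0-handle,
* 1-handles $x_1,\dots,x_r,y_1,\dots,y_n$, and
* $n$ 2-handles, where the attaching word of the $k$-th becomes conjugate to $y_k^{\pm1}$ in the free group when all the letters $x_m^{\pm1}$ are deleted.

## 3. Three lemmas

**Lemma 1.** *There are loops $\gamma_1,\dots,\gamma_r$ in $F$ such that each of $Y_1$, $Y_2$ and $Z$ has an admissible handle decomposition in which $\gamma_m$ is freely homotopic to $x_m$ for every $m$.*

*Proof.* **The loops.** Let $Q$ be any of the $2n$ spheres, and let $Q^\circ$ be the planar surface left after removing its plumbing discs. Then $\partial Y_0$ is the union of the pieces $Q^\circ\times S^1$. These are glued along tori, one for each intersection point, with the circle factors exchanged. On each torus the two adjacent surfaces $Q^\circ\times\{1\}$ therefore share exactly one point.

In each $Q^\circ\times\{1\}$ choose an interior point $v_Q$. Join it to the shared points by arcs that are disjoint except at $v_Q$. Diffeomorphisms of a planar surface permute its boundary circles arbitrarily, so the cyclic order of the arcs at $v_Q$ is ours to choose. Choose it so that *arcs leading to the same sphere are consecutive*.

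These arcs form a graph with one vertex for each sphere and one edge for each intersection point. Isotope the feet of the 1-handles of $Y$ close to the vertices, and add an edge along the side of each 1-handle. The resulting graph $\Gamma\subset F$ is connected, because $Y$ is. Fix a maximal tree in $\Gamma$, and let $\gamma_1,\dots,\gamma_r$ be the loops determined by the remaining edges.

**The ends.** Surgery replaces $S_j\times D^2$ by a copy $(B^3\times S^1)_j$ of $B^3\times S^1$. Thus
$$Y_1=\bigcup_j (B^3\times S^1)_j\ \cup\ \bigcup_k (P_k^\circ\times D^2)\ \cup\ (\text{1-handles}),$$
where the boundary circle of $P_k^\circ$ at $q\in S_j\cap P_k$ is glued to $\{q\}\times S^1\subset(\partial B^3\times S^1)_j$.

Let $J\subset S^1$ be an arc around $1$. Divide $(B^3\times S^1)_j$ into the 0-handle $B^3\times J$ and a 1-handle $y_j$. Divide $P_k^\circ$ into a disc around its vertex, strips around its arcs ending on the copies of $J$, and one remaining disc. Multiplying these pieces by $D^2$ gives a 0-handle, some 1-handles, and one 2-handle $p_k$.

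The 0- and 1-handles of $Y_1$ now form a thickening of $\Gamma$ with one extra loop $y_j$ at each vertex $v_{S_j}$. Merge the handles of the maximal tree into a single 0-handle. The remaining edges of $\Gamma$ give 1-handles $x_m$, represented by the loops $\gamma_m$.

The attaching circle of $p_k$ visits the intersection points on $P_k$ in the chosen cyclic order. For $q\in S_j\cap P_k$ it runs out along the edge of $q$, over $y_j^{\pm1}$ according to the sign of $q$, and back. With suitable orientations, deleting the $x$'s from its word therefore leaves
$$\prod_j y_j^{\,S_j\cdot P_k}=y_k .$$
So the decomposition of $Y_1$ is admissible. The construction of $\Gamma$ was symmetric in the two families, so the same argument applies to $Y_2$, with the same loops.

**The cobordism.** Seen from $Y_1$, the manifold $Z$ is $Y_1\times I$ with 2-handles attached along the circles $\{0\}\times S^1\subset(B^3\times S^1)_j$, followed by 3-handles along the $P_k$. Give $Y_1\times I$ the product handle decomposition.

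The cocore of $p_k$ is a normal disc of $P_k$. Hence the belt sphere of $p_k\times I$ meets $P_k$ transversally once and misses the other $P_l$. By (b), the 3-handles cancel the handles $p_k\times I$. What remains is the 0-handle, the 1-handles, and $n$ 2-handles with words $y_1,\dots,y_n$. This decomposition is admissible, and $\gamma_m$ is homotopic to $x_m$ already in $Y_1\subset Z$. ∎

**Lemma 2.** *For any loops $\gamma_1,\dots,\gamma_r$ in $F$, there are disjoint properly embedded discs $D_1,\dots,D_r\subset E$ such that $\partial D_m$ is freely homotopic to $\gamma_m$ both in $Y_1$ and in $Y_2$.*

*Proof.* Each of $Y_1$, $Y_2$ and $E$ is built from a collar of $F$ by handles of index at least 2. (For $Y_i$, turn the decomposition of Lemma 1 upside down.) So $F$ is connected, and $G=\pi_1F$ maps onto $\pi_1Y_1$, $\pi_1Y_2$ and $\pi=\pi_1E$. Call the kernels $A_1$, $A_2$ and $K$.

By van Kampen's theorem, $G/KA_i=\pi_1M_i=1$. Thus *each $A_i$ maps onto $\pi$*.

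Next, *$\pi$ is perfect*. Indeed, admissibility makes the cellular boundary map $C_2(Y_1)\to C_1(Y_1)$ split injective. By excision and duality, $H_2(M_1,E)\cong H^2(Y_1)=0$. Hence $H_1(E)$ injects into $H_1(M_1)=0$.

It follows that $[A_1,A_2]$ maps onto $[\pi,\pi]=\pi$. Since $[A_1,A_2]\subset A_1\cap A_2$, we obtain
$$G=K\cdot(A_1\cap A_2).$$
After joining $\gamma_m$ to the base point, we can therefore choose $\kappa_m\in K$ with the same image as $\gamma_m$ in both $\pi_1Y_1$ and $\pi_1Y_2$.

It remains to realize the $\kappa_m$ by discs. The group $K$ is normally generated by the attaching circles of the 2-handles of $E$. Write each $\kappa_m$ as a product of conjugates of these circles and their inverses. For every factor, take a separate parallel copy of the corresponding core disc, with boundary in $F$.

For each $m$, take a small disc in $F$ and join it to the copies belonging to $\kappa_m$, in order, by thin bands in $F$. Each band follows the conjugating path, with a half twist if the sign requires it. Generic arcs in a 3-manifold are embedded, disjoint from one another, and disjoint from given circles, so the bands can be chosen disjoint. We obtain disjoint embedded discs whose boundaries represent the conjugacy classes of the $\kappa_m$. Finally, push their interiors into the interior of $E$. ∎

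**Lemma 3.** *Let $X$ be a 5-manifold with an admissible handle decomposition. Attach $r$ further 2-handles, with any framings, along circles freely homotopic in $X$ to $x_1,\dots,x_r$. The result is diffeomorphic to $B^5$.*

*Proof.* The manifold $X$ is built from a collar of its boundary by handles of index at least 3, so $\pi_1\partial X\cong\pi_1X$.

In the boundary of the union of the 0- and 1-handles, choose disjoint circles, the $m$-th running once over $x_m$ and over no other 1-handle. By general position they miss the thin attaching regions of the old 2-handles, so they lie in $\partial X$. By (c), we may assume that the new handles are attached along these circles. By (b), they cancel the $x_m$.

This leaves the 1-handles $y_k$ and the old 2-handles, whose attaching circles are now freely homotopic to the $y_k^{\pm1}$ in the 1-handlebody. They cancel by the same argument. ∎

## 4. Proof of the theorem

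**Part 1.** Apply Lemma 2 to the loops of Lemma 1. Let $H\subset E$ be a tubular neighbourhood of the resulting discs, and put
$$M=\overline{E\setminus H},\qquad \Sigma=\partial M,\qquad W_i=Y_i\cup H,\qquad C=Z\cup(H\times[1,2]).$$
Then $M_i=M\cup_\Sigma W_i$ and $U=(M\times[1,2])\cup C$.

The manifolds $W_1\times I$, $W_2\times I$ and $C$ are obtained from $Y_1\times I$, $Y_2\times I$ and $Z$ by attaching 2-handles along the circles $\partial D_m$. In each case $\partial D_m$ is freely homotopic to $\gamma_m$, and hence to $x_m$. Lemma 3 gives
$$W_1\times I\ \cong\ W_2\times I\ \cong\ C\ \cong\ B^5. \tag{1}$$

In particular $W_1$ and $W_2$ are contractible. So $\Sigma$ is a homology sphere, and by Mayer–Vietoris each $\iota_{i*}$ is an isomorphism on $H_2$. The product $M\times[1,2]\subset U$ shows that $f\iota_1\simeq\iota_2$. Hence $\iota_{2*}\iota_{1*}^{-1}=f_*$.

**Part 2.** Taking the boundaries of $W_1\times I$ and $C$ in (1) gives
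$$(-W_1)\cup_\Sigma W_1\ \cong\ S^4\ \cong\ (-W_1)\cup_\Sigma W_2 .$$
Fix a 3-ball $\beta\subset\Sigma$, and form all boundary connected sums along $\beta$ in the same way. Put
$$M'=M\,\natural\,(-W_1),\qquad W_1'=W_1\,\natural\,W_2,\qquad W_2'=W_2\,\natural\,W_1 .$$
All three have boundary $\Sigma\#\Sigma$. Gluing first summand to first and second to second gives
$$M'\cup W_1'=(M\cup_\Sigma W_1)\,\#\,\big((-W_1)\cup_\Sigma W_2\big)\cong M_1\#S^4\cong M_1,$$
$$M'\cup W_2'=(M\cup_\Sigma W_2)\,\#\,\big((-W_1)\cup_\Sigma W_1\big)\cong M_2\#S^4\cong M_2 .$$

By (d), these diffeomorphisms can be taken to be the identity on the complement of a boundary collar in $M$. That complement carries $H_2(M')\cong H_2(M)$, so the homological statement of part 1 holds for the new decompositions.

Finally, $W_1'$ and $W_2'$ are contractible, and exchanging the summands is an orientation-preserving diffeomorphism between them. ∎

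The proof also gives two familiar addenda. In part 1, $U$ is the union of a product cobordism and the 5-ball $C$. In part 2, the diffeomorphism $W_1'\to W_2'$ restricts to an involution of $\Sigma\#\Sigma$.

## 5. Why control in the middle level is not enough

This section is not used in the proof. It shows that prescribing the circles $\partial D_m$ only in the middle-level group $\pi_1Y\cong\pi_1Z$ does not make $W_1$ contractible.

Suppose that $n=1$ and that $S_1\cap P_1$ consists of three points. For a suitable maximal tree, Lemma 1 gives
$$\pi_1Y_1=\langle x_1,\dots,x_r,y\mid y\cdot x_1yx_1^{-1}\cdot x_2y^{-1}x_2^{-1}\rangle ,$$
and $\pi_1Y\cong\pi_1Z$ is the quotient obtained by setting $y=1$. Composing permutations from right to left, the assignment
$$y\mapsto(123),\qquad x_1\mapsto(12)(34),\qquad x_2\mapsto(245),\qquad x_m\mapsto1\quad(m>2)$$
defines a surjection $\varphi$ from $\pi_1Y_1$ onto the alternating group on five letters. That group is simple, so the normal closure of $y$ contains elements $u_m$ with $\varphi(u_m)=\varphi(x_m)$.

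Since $\pi_1F\to\pi_1Y_1$ is onto, Lemma 2 provides discs whose boundaries represent $x_mu_m^{-1}$ in $\pi_1Y_1$. These boundaries still represent the free basis $x_m$ of $\pi_1Z$, so $C\cong B^5$ by Lemma 3. But $\varphi$ descends to $\pi_1W_1$, so $W_1$ is not simply connected.

Some control of the two ends is therefore necessary. Earlier proofs obtain it from Whitney discs or finger moves, and here it comes from the commutator in Lemma 2.
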